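\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\numberwithin{equation}{section}

\begin{document}
\title[Perfect matching]{A perfect matching in the random bipartite digraph with average out-degree $1+1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex of the complete bipartite graph $K_{n,n}$ selects a uniformly random neighbor, and then each vertex that was selected at most $m$ times selects once more. Karo\'nski, Overman and Pittel showed, with computer help, that for $m\ge1$ the selected edges fail to contain a perfect matching with probability at most $n^{-c_m+o(1)}$, where $c_m<1$. They also stated that for $m=0$ there is asymptotically almost surely no perfect matching. We show that this last statement is incorrect: for every $m\ge0$ the failure probability is asymptotic to $C_m/n$, with an explicit constant $C_m$. So average out-degree $1+1/e$ suffices, and no two-round rule based on a vertex's popularity does better. We also find the asymptotic probability that the graph is disconnected. The proofs need no computer.
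\end{abstract}

\keywords{bipartite graphs, perfect matchings, random graphs, local weak convergence}
\subjclass[2010]{05C70, 05C80, 60C05}
\maketitle

\section{Introduction and main results}
Let $V_1$ (the rows) and $V_2$ (the columns) be disjoint sets of $n$ vertices each, and let every vertex select $d$ random vertices on the opposite side. Walkup \cite{Wal} showed that asymptotically almost surely (a.a.s.) the selected edges contain a perfect matching if $d=2$, and contain none if $d=1$.

The graphs $B_{n,m}$ of \cite{KarPit,KOP} lie between these two cases. To each vertex $v$ attach two vertices $f(v),g(v)$ of the opposite side, all $4n$ choices being uniform and independent. In round one, $v$ selects $f(v)$. Call $v$ \emph{unpopular} if $|f^{-1}(v)|\le m$. In round two, each unpopular $v$ selects $g(v)$. Every selection is an edge of the multigraph $B_{n,m}$, \emph{owned} by the vertex that made it. We allow $m=\infty$, so that $B_{n,0}\subseteq B_{n,1}\subseteq\dots\subseteq B_{n,\infty}$. Set
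\[
p_m:=e^{-1}\sum_{j\le m}\frac1{j!},\qquad \alpha_m:=e^{-1-p_m}.
\]
The average out-degree in $B_{n,m}$ tends to $1+p_m$.

In 2003 Karo\'nski and Pittel \cite{KarPit} claimed that $B_{n,0}$ a.a.s.\ has a perfect matching. As reported in \cite{KOP}, Anastos and Frieze found a gap in the proof. Karo\'nski, Overman and Pittel \cite[Theorem 1.1]{KOP} then showed, by a first moment bound that they minimized numerically, that for $m\ge1$ the graph $B_{n,m}$ has a perfect matching and is connected with probability $1-O(n^{-c_m+o(1)})$, where
\[
c_m=1-\frac{1.5}{1+(m+1)(1+p_m-\log2)},\qquad c_1\approx0.514.
\]
They also withdrew the claim of \cite{KarPit} and stated its opposite \cite[Theorem 1.2]{KOP}: a.a.s.\ $B_{n,0}$ has no perfect matching.

We prove that the original claim is true, and we determine the failure probability for every $m$.

\begin{theorem}\label{main}
For every fixed $m\in\{0,1,\dots,\infty\}$,
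\[
\PP(B_{n,m}\text{ has no perfect matching})=\frac{C_m+o(1)}{n},
\]
where
\[
C_0=\frac{\alpha_0^2\,(9+16\alpha_0-24\alpha_0^2+12\alpha_0^3)}{3(1-4\alpha_0+\alpha_0^2)^3},\qquad
C_m=\frac{\alpha_m^2(3+4\alpha_m)}{3(1-2\alpha_m)^3}\quad(m\ge1).
\]
\end{theorem}

Numerically, $C_0\approx2558$, $C_1\approx0.141$ and $C_\infty\approx0.056$.

The case $m=0$ contradicts \cite[Theorem 1.2]{KOP}, so let us locate the error there. That proof uses the second moment method to find a set $K$ of $\lfloor n^\delta\rfloor$ rows with $|K|-1$ neighbors. For two such sets $K_1,K_2$, the bound $P_{nk}(\mathbf u,\mathbf v)$ of \cite[Section 3]{KOP} contains a product over $i=1,2$ whose $i$-th factor pays for the selections of all rows of $K_i$. The rows of $K_1\cap K_2$ are thus paid for twice, and the second moment is underestimated. The elementary bound \eqref{small} below already shows that such a set $K$ exists only with probability $O(1/n)$.

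The connectivity part of \cite[Theorem 1.1]{KOP} has a sharp form too.

\begin{theorem}\label{conn}
{\bf (1)} For every fixed $m\in\{1,2,\dots,\infty\}$,
\[
\PP(B_{n,m}\text{ is not connected})=\frac{D_m+o(1)}{n^2},
\]
where $D_1=\alpha_1^2+2\alpha_1^3+4\alpha_1^4$, and $D_m=\alpha_m^2$ for $m\ge2$.

{\bf (2)} A.a.s.\ $B_{n,0}$ consists of one giant component and isolated cycles, whose total size is bounded in probability. Moreover,
\[
\PP(B_{n,0}\text{ is connected})\to1-\alpha_0^2\approx0.935.
\]
\end{theorem}

The structure in part (2) was also asserted in \cite{KarPit}, on the basis of the matching claim. Finally, the out-degree $1+1/e$ cannot be lowered by any rule based on popularity.

\begin{corollary}\label{rules}
Fix $\pi_0,\pi_1,\ldots\in[0,1]$. Suppose that a vertex selected $j$ times in round one makes its second selection with probability $\pi_j$, independently of the other vertices. The resulting graph a.a.s.\ has a perfect matching if $\pi_0=1$, and a.a.s.\ has none if $\pi_0<1$.
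\end{corollary}

We treat small violations of Hall's condition by counting minimal ones, as in \cite{KOP}. The constant $C_m$ comes from Wright's \cite{Wri} reduction of bicyclic graphs to their kernels; bicyclic graphs govern the failure probability of cuckoo hashing in a similar way (Drmota and Kutzelnigg \cite{DK}).

The main difficulty is with sets of linear size, for which the first moment bound of \cite{KOP} is exponentially large when $m=0$. Here we use the monomer--dimer recursion of Heilmann and Lieb \cite{HL}. Zdeborov\'a and M\'ezard \cite{ZM} applied it to random graphs heuristically, and Bordenave, Lelarge and Salez \cite{BLS} and Salez \cite{Sal} made its zero-temperature limit rigorous. Their method determines the matching number up to $o(n)$. To obtain a perfect matching, we show that in $B_{n,0}$ the recursion yields an almost perfect fractional matching in which almost every edge has non-negligible weight. A large violation of Hall's condition would then force a sparse balanced cut, and such cuts are easy to exclude.

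\section{Proof of Theorem \ref{main}}
Write $p:=e^{-1}$, and let $\Gamma(K)$ be the set of neighbors of $K$. Degrees count parallel edges. Every vertex of $B_{n,m}$ has degree at least two, since a vertex that nobody selects in round one owns two edges.

Let $K$ be a set of $k\ge2$ vertices on one side, let $L=\Gamma(K)$, and let $H$ be the multigraph formed by the edges meeting $K$, each labeled with its owner and its round. Call $(K,L)$ an \emph{obstacle of size $k$} if $|L|=k-1$, $H$ is connected, and every vertex of $L$ has degree at least two in $H$. Then $H$ has $2k+j$ edges for some $j\ge0$. The obstacle is \emph{lean} if $j=0$.

An obstacle rules out a perfect matching. Conversely, any inclusion-minimal $K$ with $|\Gamma(K)|<|K|$ gives an obstacle. Indeed, minimality forces $H$ to be connected, $|\Gamma(K)|=|K|-1$, and $\Gamma(K\setminus\{v\})=\Gamma(K)$ for all $v\in K$. The complement of $L$ in its side has $n-k+1$ elements and also violates Hall's condition. So if there is no perfect matching, there is an obstacle of size $k\le(n+1)/2$.

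We record two simple facts. First, let $\mathcal U$ be the event that on each side at least $0.36n$ vertices are not selected in round one. Since $p>0.36$, the bounded differences inequality \cite{McD} gives $\PP(\mathcal U^c)=e^{-\Omega(n)}$.

Second, let $X$ be a vertex set of fixed size, and let $H$ be a fixed list of $e(H)$ selections, each having an end in $X$. Assume that no vertex owns two edges of the same round, that all second-round edges are owned by vertices of $X$, and that each vertex of $X$ owns as many edges as its popularity in $H$ requires. Then
\begin{equation}\label{isol}
\PP(H\text{ is the set of all edges meeting }X)=\bigl(\alpha_m^{|X|}+o(1)\bigr)n^{-e(H)}.
\end{equation}
{\it Explanation.} The listed selections have probability $n^{-e(H)}$. All other first selections miss $X$ with probability $e^{-|X|}+o(1)$. Given this, the fraction of unpopular vertices on each side tends to $p_m$ in probability. So all other second selections miss $X$ with probability $e^{-p_m|X|}+o(1)$.

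\subsection{Case $k\le\eps n$.}
From now on $\eps:=10^{-5}$ and $t:=k/n$. Let $E_{nk}(j)$ be the expected number of obstacles of size $k$ with $2k+j$ edges, counted only on the event $\mathcal U$, and let $E_{nk}:=\sum_jE_{nk}(j)$. We claim that, uniformly for $k\le\eps n$,
\begin{equation}\label{small}
E_{nk}=O\bigl(n^{-1}ke^{-k/50}\bigr),\qquad E_{nk}-E_{nk}(0)=O\bigl(n^{-2}k^3e^{-k/50}\bigr).
\end{equation}

Fix a set $K$ of $k$ rows and a set $L$ of $k-1$ columns. Suppose that in $H$ exactly $q$ columns make their first selection in $K$, and that $r$ rows of $K$ are not hit by these selections. Then $q=k-r+i$ with $i\ge0$. Besides these $q$ edges, $H$ contains $k+r$ \emph{basic} edges: the first selections of all $k$ rows, and the second selections of the $r$ rows not hit. Let $\ell$ be the number of remaining edges, all of which belong to round two. Then $j=i+\ell$. For every $y\in(0,1]$, the number of possible $H$ with given $q,i,\ell$ is at most
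\begin{equation}\label{count}
\binom{k-1}{q}\frac{k!}{r!}\frac{k^{2i}}{i!}\times\frac{(2k^2)^\ell}{\ell!}\times\frac{(k+r)!\,e^{ky}}{2^{k-1-q-\ell}\,y^{j+2}}.
\end{equation}
{\it Explanation.} We choose the $q$ columns, partition them into $q-i$ blocks in at most $\binom qi q^i\le k^{2i}/i!$ ways, and assign distinct rows to the blocks in $k!/r!$ ways. Next we choose the $\ell$ remaining edges from fewer than $2k^2$ candidates. At this point a column $c$ needs $\lambda_c\in\{0,1,2\}$ more edges to reach degree two. At least $k-1-q-\ell$ columns have $\lambda_c=2$, and
\[
\sum_c\lambda_c\ge2(k-1)-q-\ell=k+r-(j+2).
\]
The number of ways to place the basic edges is
\[
(k+r)!\,[x^{k+r}]\prod_c\sum_{s\ge\lambda_c}\frac{x^s}{s!}\le\frac{(k+r)!}{y^{k+r}}\prod_c\frac{y^{\lambda_c}e^y}{\lambda_c!},
\]
which is at most the last factor of \eqref{count}.

The edges of $H$ prescribe $2k+j$ selections by vertices of $K\cup L$. In addition, all columns outside $L$ must miss $K$ in round one, and on $\mathcal U$ at least $0.36n-k$ of them must miss $K$ again in round two. So each $H$ contributes probability at most $n^{-2k-j}e^{-k(1.36-2t)}$.

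To sum over $q$, use $\binom{k+r}{r}\le3^r(3/2)^k$ and $r=(k-1-q)+i+1$. This gives
\[
\sum_q\binom{k-1}{q}\binom{k+r}{r}2^{-(k-1-q)}\le3^{i+1}\Bigl(\frac32\Bigr)^k\Bigl(\frac52\Bigr)^{k-1}=\frac65\,3^i\Bigl(\frac{15}4\Bigr)^k.
\]
Counting both sides, there are at most $2n^{2k-1}/(k!(k-1)!)$ pairs $(K,L)$. Also $\sum_{i+\ell=j}3^i4^\ell/(i!\,\ell!)=7^j/j!$. Hence
\[
E_{nk}(j)\le\frac{3k}{ny^2}\cdot\frac{(7kt/y)^j}{j!}\,\exp\Bigl(k\bigl(\log\tfrac{15}4-1.36+y+2t\bigr)\Bigr).
\]
Take $y=0.01$, so that $7t/y\le0.007$, and note that $\log(15/4)<1.322$. Summing over $j\ge0$, and then over $j\ge1$ using $e^x-1\le xe^x$, we obtain \eqref{small}.

\subsection{Bounded $k$, and the constant $C_m$.}
Write $\alpha=\alpha_m$. In a lean obstacle with $K\subseteq V_1$, every row has just one edge besides its first selection. This edge is either its own second selection or the first selection of a column. The latter is possible only for $m=0$, since otherwise the row would be unpopular and have a third edge.

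Let $h_k$ be the number of possible lean $H$ on given sets $K,L$. By \eqref{isol} and \eqref{small}, for fixed $k$,
\begin{equation}\label{fixedk}
nE_{nk}\to\frac{2h_k\alpha^k}{k!\,(k-1)!}.
\end{equation}
We now sum these limits over $k$. Give an edge of $H$ color $1$ if a row owns it, and color $2$ if a column owns it. Each column meets at most one edge of color $2$. Let $\chi=1$ if $m=0$, and $\chi=0$ otherwise. In terms of the colors of its two edges, a row has weight $W$ and a column of degree two has weight $V$, where
\[
W=\alpha\begin{pmatrix}2&\chi\\ \chi&0\end{pmatrix},\qquad V=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
The entry $2$ counts the ways to decide which of the row's two selections came first. The spectral radius of $VW$ is $(2+\sqrt3)\alpha_0<0.96$ for $m=0$ (compare the exponent $\gamma_0$ in \cite{KOP}), and $2\alpha_m<1$ for $m\ge1$. So the total weight of the paths joining two columns, classified by the colors of the end edges, is
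\[
\begin{pmatrix}P&Q\\Q&R\end{pmatrix}:=\sum_{s\ge0}W(VW)^s=W(I-VW)^{-1}.
\]
Explicitly,
\begin{equation}\label{PQR}
(P,Q,R)=\begin{cases}\dfrac{\bigl(2\alpha,\ \alpha(1-\alpha),\ \alpha^2\bigr)}{1-4\alpha+\alpha^2},&m=0,\\[3mm]
\bigl(2\alpha/(1-2\alpha),\ 0,\ 0\bigr),&m\ge1.\end{cases}
\end{equation}
We then have
\begin{equation}\label{kernels}
\begin{aligned}
\sum_{k\ge2}\frac{h_k\alpha^k}{k!\,(k-1)!}&=\frac{P^2+4PQ}{8}+\frac{P(P+2Q)^2+2PQ(P+2Q)+P^2R}{8}\\
&\quad+\frac{P^3+6P^2Q+3P^2R+6PQ^2}{12}.
\end{aligned}
\end{equation}
{\it Explanation.} The multigraph $H$ is connected, has minimum degree two, and has one more edge than vertices. Suppressing the vertices of degree two leaves one of three kernels: two loops at one vertex, two loops joined by an edge, or three parallel edges. Their automorphism groups, acting on half-edges, have orders $8$, $8$ and $12$. The kernel vertices are columns. Each numerator sums the product of the path weights over all colorings of the half-edges that use color $2$ at most once at each kernel vertex.

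Substituting \eqref{PQR} into \eqref{kernels} gives $C_m/2$. By \eqref{small}, \eqref{fixedk} and dominated convergence, $\sum_{k\le\eps n}E_{nk}=(C_m+o(1))/n$.

For a matching lower bound on the probability, consider two distinct lean obstacles of size at most a constant $k_0$. Their multigraphs $H_1,H_2$ differ, say $H_2\not\subseteq H_1$. We claim that $H_1\cup H_2$ has at least two more edges than vertices. This is clear if they are vertex-disjoint. Otherwise, each vertex that $H_2$ adds to $H_1$ carries at least two ends of new edges, and some new edge has an end in $H_1$. So there are more new edges than new vertices, and the claim follows.

The expected number of such pairs of obstacles is therefore $O(n^{-2})$. Applying the Bonferroni inequality, and then letting $k_0\to\infty$, we get
\begin{equation}\label{smallfinal}
\PP(\text{there is an obstacle of size at most }\eps n)=\frac{C_m+o(1)}n.
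\end{equation}

\subsection{Case $k\in[\eps n,(n+1)/2]$.}
Since $B_{n,0}\subseteq B_{n,m}$, Theorem \ref{main} follows from \eqref{smallfinal} and the next statement.

\begin{proposition}\label{large}
With probability $1-e^{-\Omega(n)}$, every set $K$ on one side of $B_{n,0}$ with $\eps n\le|K|\le(1-\eps)n$ satisfies $|\Gamma(K)|>|K|$.
\end{proposition}

A \emph{fractional matching} assigns weights $w(e)\ge0$ to the edges so that every vertex $v$ has non-negative \emph{slack} $r(v):=1-\sum_{e\ni v}w(e)$.

\begin{lemma}\label{frac}
For every $\eta>0$ there is $\beta>0$ such that, with probability $1-e^{-\Omega(n)}$, the graph $B_{n,0}$ has a fractional matching with total slack at most $\beta\eta n$ in which at most $\eta n$ edges have weight below $\beta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{large}, given Lemma \ref{frac}]
Let $K\subset V_1$ and $L\subset V_2$ have the same size $k=tn$, where $t\in[\eps,1-\eps]$. Let $X(K,L)$ count the \emph{crossing} edges, those with exactly one end in $K\cup L$. Every selection crosses with probability at least $\eps$, and on $\mathcal U$ there are at least $0.72n$ second selections. With $\sigma:=\eps^2/10$, conditioning on round one gives
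\[
\EE\bigl[\sigma^{X(K,L)}\mathbf 1_{\mathcal U}\bigr]\le(t+\sigma)^{2k}(1-t+\sigma)^{2(n-k)}(1-\eps/2)^{0.72n}.
\]
Since $\binom nk\le t^{-k}(1-t)^{-(n-k)}$, the sum of these expectations over all pairs of size $k$ is at most $(1+\eps/10)^{2n}e^{-0.36\eps n}\le e^{-0.16\eps n}$. Choose $\eta>0$ with $\sigma^{-2\eta}\le e^{0.1\eps}$. By Markov's inequality, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{cut}
X(K,L)>2\eta n\quad\text{for all such pairs }(K,L).
\end{equation}

Assume \eqref{cut}, and take the fractional matching of Lemma \ref{frac}. Suppose that a set $K$, say of rows, violates the proposition. Choose $L\supseteq\Gamma(K)$ with $|L|=|K|=k$. The edges meeting $L$ have total weight at most $k$. They consist of the crossing edges and the edges meeting $K$, and the latter have total weight at least $k-\beta\eta n$. So at most $\eta n$ crossing edges have weight $\beta$ or more. Hence $X(K,L)\le2\eta n$, contrary to \eqref{cut}.
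\end{proof}

\subsection{Proof of Lemma \ref{frac}.}
{\bf (1) The local limit.} Let $\mathcal T$ be the following random tree with root $o$. A non-root vertex has type $\mathsf A$ or $\mathsf B$ if it selected its parent in round one or two, respectively. It has type $\mathsf C$ or $\mathsf D$ if its parent selected it in round one or two, respectively. Independently for different vertices:
\begin{itemize}
\item every vertex has Poisson$(p)$ children of type $\mathsf B$;
\item every vertex not of type $\mathsf B$ has, independently, Poisson$(1)$ children of type $\mathsf A$;
\item every vertex not of type $\mathsf A$ has one child of type $\mathsf C$;
\item the root, and every vertex of type $\mathsf A$ or $\mathsf D$, has one child of type $\mathsf D$ if it has no child of type $\mathsf A$.
\end{itemize}
Note that the root has the same offspring law as a vertex of type $\mathsf D$.

The \emph{$h$-ball} of a vertex consists of the labeled edges having an end at distance less than $h$ from it. The $h$-ball of a given vertex of $B_{n,0}$ converges in law to that of $o$. Indeed, in the usual breadth-first exploration of $B_{n,\infty}$, the numbers of new vertices selecting the current vertex in the two rounds are asymptotically independent Poisson$(1)$ variables, and a.a.s.\ no cycle appears within bounded distance. We obtain $B_{n,0}$ by deleting the second edge of each vertex selected in round one. By Poisson thinning, this local rule turns the limit tree into $\mathcal T$.

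Moreover, if $\psi(v)\in[0,1]$ depends only on the isomorphism type of the $h$-ball of $v$, then for every $\delta>0$,
\begin{equation}\label{conc}
\PP\Bigl(\Bigl|\frac1{2n}\sum_v\psi(v)-\EE\psi(o)\Bigr|>\delta\Bigr)=e^{-\Omega(n)}.
\end{equation}
To see this, fix a finite tree $T$ and count the vertices whose $h$-ball is $T$. Adding or deleting an edge changes the count by $O_T(1)$, because each affected vertex is joined to that edge by a path of length less than $h$ whose vertices all have degree $O_T(1)$. Changing one value of $f$ or $g$ adds or deletes at most four edges. So the bounded differences inequality applies to the count. Finitely many trees $T$ carry all but an arbitrarily small part of the limit law, and \eqref{conc} follows.

As a local limit of finite graphs, $\mathcal T$ obeys the mass transport principle \cite{AL}: for every non-negative, measurable, isomorphism-invariant function $\Phi$ of a graph and an ordered pair of adjacent vertices,
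\begin{equation}\label{mtp}
\EE\sum_{v\sim o}\Phi(\mathcal T,o,v)=\EE\sum_{v\sim o}\Phi(\mathcal T,v,o).
\end{equation}

{\bf (2) Fractional matchings from messages.} Fix $z>0$. We look for \emph{messages} $Y_{v\to v'}>0$, one for each direction of each edge, such that
\begin{equation}\label{bp}
Y_{v\to v'}=\Bigl(z+\sum_{x\sim v,\ x\ne v'}Y_{x\to v}\Bigr)^{-1}.
\end{equation}
Parallel edges carry separate messages; the sum runs over all the other edges at $v$. Let $S_v$ be the sum of all messages into $v$. A solution gives a fractional matching, with
\begin{equation}\label{weights}
w(vv'):=\frac{Y_{v\to v'}Y_{v'\to v}}{1+Y_{v\to v'}Y_{v'\to v}}=\frac{Y_{v'\to v}}{z+S_v},\qquad r(v)=\frac z{z+S_v}.
\end{equation}

The iterates $Y^h$ of \eqref{bp}, started from $Y^0=0$, converge to a solution. We recall the argument of Salez \cite{Sal}. The recursion reverses order, so $Y^{2h}\uparrow Y^-$ and $Y^{2h+1}\downarrow Y^+$, where $Y^-\le Y^+$ and the recursion exchanges $Y^-$ and $Y^+$. Apply \eqref{mtp} to
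\[
\Phi=\frac{Y^-_{v\to o}Y^+_{o\to v}}{1+Y^-_{v\to o}Y^+_{o\to v}}.
\]
The result is $\EE[S_o^-/(z+S_o^-)]=\EE[S_o^+/(z+S_o^+)]$. So almost surely $Y^-=Y^+$ for the messages into the root, and therefore also for those out of it. Each type occurs among the children of the root with positive probability, so the same holds for the message from any vertex to its parent. On a finite multigraph, summation over all vertices replaces \eqref{mtp} and gives $Y^-=Y^+$ everywhere.

{\bf (3) The limit $z\to0$.} On $\mathcal T$, list for each child $v$ of the root its type and the triple
\[
\bigl(Y_{v\to o},\,Y_{o\to v},\,w(ov)\bigr)\in[0,\infty]^2\times[0,1].
\]
The types do not depend on $z$, and the triples lie in a compact space. So the list converges in law along some sequence $z\to0$. In this step the same symbols denote the limit. Our aim is to show that all messages into the root lie in $(0,\infty)$.

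Given the types, the messages into the root remain independent, with laws $\nu_{\mathsf A},\nu_{\mathsf B},\nu_{\mathsf C},\nu_{\mathsf D}$ according to the type. Sums and reciprocals are continuous on $[0,\infty]$. Hence each of these four laws is that of the reciprocal of the sum of independent messages from the children of a vertex of that type.

Let $a,b,c,d$ be the masses that the four laws give to $\{\infty\}$, and let $a',b',c',d'$ be the masses they give to $(0,\infty]$. In particular, $a\le a'$ and $b\le b'$. A message is positive exactly when no child sends $\infty$, so
\begin{equation}\label{four}
\begin{aligned}
a'&=e^{-pb}(e^{-a}-pd),&\qquad b'&=e^{-pb}(1-c),\\
c'&=b'e^{-a},&d'&=a'(1-c).
\end{aligned}
\end{equation}
{\it Explanation.} The factors $e^{-pb}$, $e^{-a}$ and $1-c$ come from the children of types $\mathsf B$, $\mathsf A$ and $\mathsf C$. The term $pd$ is the probability that there is no child of type $\mathsf A$ and the child of type $\mathsf D$ sends $\infty$.

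A message is infinite exactly when no child sends a positive message. So \eqref{four} also holds with the primed and unprimed letters exchanged.

We need one more relation. Let $J$ be the number of infinite messages into the root. By \eqref{mtp},
\[
\EE\sum_{v\sim o}w(ov)\,F(Y_{v\to o},Y_{o\to v})=\EE\sum_{v\sim o}w(ov)\,F(Y_{o\to v},Y_{v\to o})
\]
for $z>0$ and continuous $F$ on $[0,\infty]^2$. The weights sum to at most one, so this identity passes to the limit. It then extends to bounded Borel $F$. Take $F$ to be the indicator of the point $(\infty,0)$.

If $J\ge2$, all messages out of the root vanish. By \eqref{weights}, the weights then sum to one and are carried by the edges with $Y_{v\to o}=\infty$. So the left side is at least $\PP(J\ge2)$. The sum on the right vanishes unless all messages into the root are zero, an event of probability $d$. Hence $\PP(J\ge2)\le d$.

For $s\in[0,1]$ we have $\EE(1-s)^J=e^{-psb}(e^{-sa}-psd)(1-sc)$. Consequently
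\[
\PP(J=0)=d',\qquad\PP(J=1)=ac'+ca'+pbd'+pdb'.
\]
By \eqref{four} and its counterpart, $d'+pdb'=c'$ and $d+pbd'=c$. So the inequality $\PP(J\ge2)\le d$ reads $c(1+a')+c'(1+a)\ge1$.

Put $u=pb$ and $u'=pb'$. Eliminating $c,d,c',d'$, we arrive at
\begin{gather}
u'e^u+ue^{-a'}=p,\qquad ue^{u'}+u'e^{-a}=p,\label{E1}\\
a'e^u+aue^{u'}=e^{-a},\qquad ae^{u'}+a'u'e^u=e^{-a'},\label{E2}\\
u(1+a')e^{-a'}+u'(1+a)e^{-a}\ge p.\label{E3}
\end{gather}

\begin{lemma}\label{calc}
The only solution of \eqref{E1}--\eqref{E3} with $0\le a\le a'\le1$ and $0\le u\le u'\le p$ is $a=u=0$, $a'=1$, $u'=p$.
\end{lemma}

The proof is in the Appendix. It follows that $a=b=c=d=0$ and $a'=b'=c'=d'=1$. So in the limit all messages into the root are positive and finite. By \eqref{weights}, almost surely $\min_{v\sim o}w(ov)>0$ and $r(o)=0$.

{\bf (4) Return to $B_{n,0}$.} Given $\eta$, choose $\beta>0$ so that in the limit $\PP(\min_vw(ov)\le\beta)<\eta/4$. Then fix $z>0$, far enough along our sequence, so that on $\mathcal T$
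\begin{equation}\label{choice}
\PP\Bigl(\min_{v\sim o}w(ov)\le\beta\Bigr)<\frac\eta4,\qquad\EE\,r(o)<\frac{\beta\eta}2.
\end{equation}
Define
\[
w_h(v):=\min_{v'\sim v}\frac{Y^{2h}_{v'\to v}}{z+S_v^{2h+1}},\qquad r_h(v):=\frac z{z+S_v^{2h}}.
\]
These depend only on the $(2h+2)$-ball of $v$. The first is a lower bound for the weights of the edges at $v$, and the second is an upper bound for $r(v)$. At the root of $\mathcal T$ they converge monotonically to the two random variables in \eqref{choice}. So for some $h$ we have $\PP(w_h(o)\le\beta)<\eta/4$ and $\EE\,r_h(o)<\beta\eta/2$.

Now take the fractional matching \eqref{weights} on $B_{n,0}$. By \eqref{conc}, with probability $1-e^{-\Omega(n)}$ its total slack is at most $\beta\eta n$, and at most $\eta n/2$ vertices meet an edge of weight below $\beta$. Each vertex owns at most two edges, so there are at most $\eta n$ such edges. This proves Lemma \ref{frac}, and with it Theorem \ref{main}. \qed

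\section{Proof of Theorem \ref{conn}}
Consider a component of $B_{n,m}$ with $k$ rows and $\ell$ columns, where $s:=k+\ell\le n$ and, say, $k\ge\ell$. If $k\ge\eps n$, then any $\min(k,\lceil n/2\rceil)$ of its rows violate the conclusion of Proposition \ref{large}. So with probability $1-e^{-\Omega(n)}$, all components but at most one are \emph{small}, meaning that $s\le2\eps n$.

Since $\ell^kk^\ell\le k^k\ell^\ell$, the expected number of sets of size $s$ that $f$ maps into themselves is
\begin{equation}\label{closed}
\sum_{\substack{k+\ell=s\\k,\ell\ge1}}\binom nk\binom n\ell\Bigl(\frac\ell n\Bigr)^k\Bigl(\frac kn\Bigr)^\ell\le se^s.
\end{equation}

{\bf Part 1.} Let $m\ge1$. At least half of the vertices of a component are unpopular, and their second selections stay inside it. By \eqref{closed}, the expected number of small components with $s\ge5$ is at most
\[
\sum_{5\le s\le2\eps n}se^s(s/n)^{\lceil s/2\rceil}=O(n^{-3}).
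\]
A component with $s\le4$ vertices, $U$ of them unpopular, has $s+U$ edges. By \eqref{isol}, the expected number of such components is $O(n^{-U})$. We always have $U\ge2$, with equality only in the following cases.
\begin{itemize}
\item One row and one column. The expected number is asymptotic to $\alpha_m^2n^{-2}$.
\item $m=1$, with one vertex on one side and two on the other. The single vertex is popular and has two possible first selections. The expected number is asymptotic to $2n\binom n2\cdot2\cdot\alpha_1^3n^{-5}\sim2\alpha_1^3n^{-2}$.
\item $m=1$, with two rows and two columns, one of each being popular. There are four choices for round one and four for round two. The expected number is asymptotic to $\binom n2^2\cdot16\cdot\alpha_1^4n^{-6}\sim4\alpha_1^4n^{-2}$.
\end{itemize}
Distinct components are disjoint, so the expected number of pairs of these components is $O(n^{-4})$. Part (1) follows from the Bonferroni inequalities.

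{\bf Part 2.} Let $m=0$, and fix a set of $k$ rows and $\ell$ columns with $s\le2\eps n$. Given the selections made by its vertices, the probability that $\mathcal U$ holds and no outside vertex selects a vertex of the set is at most
\[
(1-k/n)^{1.36n-2\ell}(1-\ell/n)^{1.36n-2k}\le e^{-1.3s}.
\]
By \eqref{closed}, the expected number of components of size $s$, counted on $\mathcal U$, is at most $se^{-0.3s}$. So the total size of the small components is bounded in probability.

For components containing an unpopular vertex the bound gains a factor $s/n$, so a.a.s.\ no small component contains one. On a component without unpopular vertices $f$ is a bijection and there are no second selections. Such a component is a directed cycle, possibly of length two.

There are $(n(n-1)\cdots(n-k+1))^2/k$ possible directed cycles of length $2k$. Apply \eqref{isol} to unions of disjoint cycles. By the method of factorial moments, the numbers of isolated cycles of lengths $2k$, $k\le k_0$, without unpopular vertices converge to independent Poisson variables with means $\alpha_0^{2k}/k$. The bound $se^{-0.3s}$ allows us to let $k_0\to\infty$, and so
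\[
\PP(B_{n,0}\text{ is connected})\to\exp\Bigl(-\sum_{k\ge1}\frac{\alpha_0^{2k}}k\Bigr)=1-\alpha_0^2.
\]
This proves part (2). \qed

\section{Proof of Corollary \ref{rules}}
If $\pi_0=1$, the graph contains $B_{n,0}$, and Theorem \ref{main} applies.

Let $\pi_0<1$. Consider the rows that differ from $f(v)$ and $g(v)$ for every column $v$, and that make no second selection. A.a.s.\ there are $((1-\pi_0)e^{-2}+o(1))n$ of them. Each has degree one, and the set of these rows is independent of the first selections of the rows. So a.a.s.\ two of them select the same column, and there is no perfect matching. \qed

\section{Appendix: proof of Lemma \ref{calc}}
If $u=0$, then \eqref{E1} gives $u'=p$ and $a=0$. If $a=0$, then \eqref{E2} gives $a'e^u=1$ and $u'=e^{-a'}\ge p$, whence $u'=p$, $a'=1$ and $u=0$. So we assume that $a,u>0$ and derive a contradiction.

Put $S:=u+u'$ and $\mu:=(a+a')/2$. By \eqref{E3}, $S\ge p$. Adding the two equations \eqref{E2}, we get
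\[
2e^{-\mu}\le e^{-a}+e^{-a'}=a'e^u(1+u')+ae^{u'}(1+u)\le2\mu e^S.
\]
Since $0.42\,e^{0.84}<1$, this shows that
\begin{equation}\label{Smu}
S\le0.42\quad\Longrightarrow\quad\mu\ge0.42.
\end{equation}

\subsection{Case $a=a'$.}
Subtracting the equations \eqref{E2} gives $e^u/(1-u)=e^{u'}/(1-u')$, so $u=u'$. Then $p=u(e^u+e^{-a})$, and \eqref{E3} yields
\[
e^u\le(1+2a)e^{-a}\le2e^{-1/2}<1.214.
\]
Thus $u\le\log2-1/2<0.194$. By \eqref{Smu}, $a\ge0.42$, so $e^{-a}<0.658$. Therefore $p<0.194\,(1.214+0.658)<0.364$, which is false.

\subsection{Case $a<a'$.}
We will obtain incompatible upper and lower bounds for
\[
\theta:=\frac{1-a-a'}{aa'}.
\]
Introduce $\tau:=u/(1-e^{-a})$, $\tau':=u'/(1-e^{-a'})$, and the functions
\begin{gather*}
\phi(y):=\frac{e^y-1}y=\int_0^1e^{sy}\,ds,\qquad G(y):=\phi(y)+\phi(-y),\\
N(y):=1+y\phi(y-1),\qquad Z(y):=\phi(y)-\phi(y-1).
\end{gather*}
By the integral formula, all four functions have non-negative Taylor coefficients at $0$, and $\phi$ is increasing on $\mathbb R$.

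{\bf (1) Rewriting the equations.} The equations \eqref{E1} say that
\begin{equation}\label{E1new}
S-p=uu'\bigl(1/\tau'-\phi(u)\bigr)=uu'\bigl(1/\tau-\phi(u')\bigr).
\end{equation}
Since $\phi(p)<1.21$, it follows that
\begin{equation}\label{Delta}
\Delta:=\phi(u')-\phi(u)=1/\tau-1/\tau'\in[0,0.21].
\end{equation}
In particular, $\tau\le\tau'$.

Substitute $ue^{u'}=p-u'e^{-a}$ into the first equation of \eqref{E2}, and multiply by $e^a$. This gives
\[
a'e^{u+a}-au'=1-ae^{a-1}=(1-a)N(a)=a'(1+\theta a)N(a).
\]
Dividing by $aa'$ and rearranging, we obtain the first identity below. The second follows by symmetry.
\begin{align}
\theta N(a)&=Z(a)+\tau\phi(u)\phi(a)-\tau'\phi(-a'),\label{T1}\\
\theta N(a')&=Z(a')+\tau'\phi(u')\phi(a')-\tau\phi(-a).\label{T2}
\end{align}

{\bf (2) Preliminary bounds.} Since $\tau'\ge\tau$, the right side of \eqref{T2} is positive. So $\theta>0$, and $a<\mu<1/2$. Next,
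\[
p\le S\le\tau'(2-e^{-a}-e^{-a'})\le2\tau'(1-e^{-1/2}),
\]
so $1/\tau'<2.14$. Now \eqref{E1new} and $uu'\le S^2/4$ give $S-0.285S^2\le p$. The left side increases on $[0,1]$ and exceeds $0.369$ at $S=0.42$. As $S\le2p<1$, we get $S<0.42$, and so $u<0.21$. Using \eqref{Smu} and \eqref{Delta}, we have
\begin{equation}\label{apriori}
0.42\le\mu<0.5,\quad\tau'>0.467,\quad\tau>0.425,\quad\kappa:=\phi(u)-1<0.12.
\end{equation}

{\bf (3) Upper bound for $\theta$.} In \eqref{T1} use $\tau'\ge\tau$ and $-a'\ge a-1$. This gives
\[
\theta N(a)\le(1+\tau)Z(a)+\tau\kappa\,\phi(a).
\]
For $y\in[0,1/2]$ we have
\[
\max\{\phi(y),\,Z(y)/0.39\}\le1+(1-p)y\le N(y).
\]
The right inequality holds because $\phi(-1)=1-p$. By convexity, the left one needs checking only at the endpoints. There $\phi(0)=1$, $Z(0)=p$, $\phi(1/2)<1.3$ and $Z(1/2)<0.511$, while $1+(1-p)/2>1.316$. Consequently
\begin{equation}\label{upper}
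\theta\le0.39+\tau(0.39+\kappa).
\end{equation}

{\bf (4) Lower bound for $\theta$.} Write $[F]:=(F(a')-F(a))/(a'-a)$. Subtract \eqref{T1} from \eqref{T2}, and use $\tau'=\tau+\tau\tau'\Delta$ and $\phi(u')=1+\kappa+\Delta$. We obtain
\begin{equation}\label{diff}
\theta[N]=[Z]+\tau\Bigl([G]+\kappa[\phi]+\frac{M\Delta}{a'-a}\Bigr),
\end{equation}
where $M:=\phi(a')+\tau'\bigl(\phi(u')\phi(a')+\phi(-a')\bigr)$.

For $j\ge1$ we have $[y^j]\le(a+a')^{j-1}\le1$. So $[N]\le N(1)-N(0)=1$.

If $F$ has non-negative Taylor coefficients, then $F'$ is convex and increasing on $[0,\infty)$, so $[F]\ge F'(\mu)\ge F'(0.42)$. For $y\ge0$ we have $\phi'(y)\ge1/2+y/3$, $G'(y)\ge2y/3$, and
\[
Z'(y)\ge\bigl(2p-\tfrac12\bigr)+\bigl(5p-\tfrac53\bigr)y+\bigl(16p-\tfrac{23}4\bigr)\frac{y^2}2\ge0.2357+0.1727y+0.068y^2.
\]
Hence $[\phi]\ge0.64$, $[G]\ge0.28$ and $[Z]\ge0.32$.

It remains to bound the last term of \eqref{diff}. By the same convexity,
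\[
\Delta\ge\phi'(S/2)(u'-u)\ge(1/2+p/6)(u'-u)\ge0.56\,(u'-u).
\]
Since $\tau\le\tau'$, we also have
\[
u'-u\ge\tau'(e^{-a}-e^{-a'})\ge\tau'e^{-\mu}(a'-a)\ge0.28\,(a'-a).
\]
From $a'\ge0.42$ and $u'\ge p/2$ we get $\phi(a')\ge1.23$ and $\phi(u')\ge1.09$. As $G\ge2$,
\[
M\ge1.23+0.467\,(2+0.09\cdot1.23)>2.2.
\]
So $M\Delta/(a'-a)\ge2.2\cdot0.56\cdot0.28>0.34$. Since $\theta>0$ and $[N]\le1$, the identity \eqref{diff} now gives
\begin{equation}\label{lower}
\theta\ge0.32+\tau(0.62+0.64\kappa).
\end{equation}

Together, \eqref{upper} and \eqref{lower} imply $\tau(0.23-0.36\kappa)\le0.07$. By \eqref{apriori}, the left side exceeds $0.425\cdot0.186>0.079$. This contradiction proves Lemma \ref{calc}. \qed

\begin{thebibliography}{99}
\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, \emph{Matchings on infinite graphs}, Probab. Theory Related Fields 157 (2013), 183--208.
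\bibitem{DK} M. Drmota and R. Kutzelnigg, \emph{A precise analysis of cuckoo hashing}, ACM Trans. Algorithms 8 (2012), Article 11.
\bibitem{HL} O. J. Heilmann and E. H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.
\bibitem{KOP} M. Karo\'nski, E. Overman and B. Pittel, \emph{On a perfect matching in a random bipartite digraph with average out-degree below two}, arXiv:1903.05764.
\bibitem{KarPit} M. Karo\'nski and B. Pittel, \emph{Existence of a perfect matching in a random $(1+e^{-1})$-out bipartite graph}, J. Combin. Theory Ser. B 88 (2003), 1--16.
\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.
\bibitem{Sal} J. Salez, \emph{The cavity method for counting spanning subgraphs subject to local constraints}, arXiv:1103.3281.
\bibitem{Wal} D. W. Walkup, \emph{Matchings in random regular bipartite digraphs}, Discrete Math. 31 (1980), 59--64.
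\bibitem{Wri} E. M. Wright, \emph{The number of connected sparsely edged graphs}, J. Graph Theory 1 (1977), 317--330.
\bibitem{ZM} L. Zdeborov\'a and M. M\'ezard, \emph{The number of matchings in random graphs}, J. Stat. Mech. (2006), P05003.
\end{thebibliography}

\end{document}
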